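\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Inf}{\operatorname{Inf}}

\begin{document}

\title{Qubit calibration on a directed acyclic graph at the optimal approximation ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qubit calibrations expire, and repeating one invalidates those that depend on it. A processor therefore needs a schedule that meets every timeout while spending little time on upkeep. Waiting for each timeout, as the Optimus framework does, can be worse than optimal by a factor linear in the number of calibrations. The best previous guarantee, from maintenance scheduling, is $1/\ln 2\approx1.443$. Here, we lower it to $19/(20\ln 2)<1.371$ on every dependency graph, using two clocks and minimum cuts. We then characterize the best ratio attainable in polynomial time. It is a constant $\rho^*>1$, equal to the gap of a linear program: one algorithm comes arbitrarily close to it, and beating it is Unique-Games-hard. For graphs of bounded treewidth and for locally connected chips, we give approximation schemes.
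\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum processor is usable only while its control parameters are in tune, and keeping them there takes time away from computation. For the Sycamore processor the reported upkeep was about four hours per day~\cite{arute}. The Optimus framework of Kelly \textit{et al.}~\cite{kelly} organizes this work as a directed acyclic graph (DAG) of calibrations, each with a timeout. Its \texttt{maintain} routine traverses the graph and revisits whatever has expired or been invalidated. Later work has extended the scheduler~\cite{riesebos}, tuned it by statistical model checking~\cite{mazurek}, and studied calibration in parallel~\cite{wu}. In this work, we ask how close to the least possible upkeep a scheduler can provably come.

The difficulty is that it can pay to recalibrate early. If two parameters feed one expensive gate calibration, updating them together triggers that calibration once instead of twice. Updating early also brings the next timeout forward, and a parameter that feeds several gates is pulled toward a different rhythm by each.

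The same tradeoff arises in aircraft maintenance. Levi \textit{et al.}~\cite{levi} studied it for submodular costs, and obtained the ratio $1/\ln2$ by rounding intervals to shifted powers of two, a technique that goes back to Roundy~\cite{roundy}. This is the best guarantee we know of, even for trees. Bosman \textit{et al.}~\cite{bosman} met the tree case in vehicle routing, gave a 2-approximation, and asked whether it can be improved. Schulz and Telha~\cite{schulz} related the exact problem to integer factorization. We know of no earlier hardness of approximation.

Our goal is to pass $1/\ln 2$ and to find where improvement must stop. Both earlier guarantees compare a schedule with a lower bound that ignores conflicts between rhythms, and no such comparison can beat $1/\ln2$. We use a stronger bound that accounts for these conflicts.

\section{The Maintenance Problem}

We pose the following question: \textit{When should each calibration be repeated, so that all remain valid and the worst-case time spent on them is least?} We use these terms:
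\begin{description}
\item[Cal] A calibration, represented by one of the $n$ nodes of the DAG.
\item[Refresh] A run of \texttt{check\_data} on a cal, followed by \texttt{calibrate} if the cal is out of spec.
\item[Cost] The worst-case duration $c_v\ge0$ of a refresh of cal $v$.
\item[Timeout] The longest operating time $T_u>0$ allowed between refreshes of $u$. A cal with a timeout is \textit{timed}. An untimed cal can represent a shared overhead, such as interrupting the processor.
\item[Pool] The set $D_v$ of timed cals among $v$ and its direct and indirect dependencies. We discard empty pools and put $\tau_v=\min_{u\in D_v}T_u$.
\end{description}
All inputs are rational. Time means operating time, so the clock is stopped during maintenance. We assume that timeouts are short enough to prevent bad data, which leaves \texttt{diagnose} outside our scope.

\subsection{Schedules}

In Optimus, a cal fails \texttt{check\_state} when its timeout lapses or a dependency has been recalibrated~\cite{kelly}. In the worst case every refresh ends in a recalibration, and so forces a refresh of all dependents.

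A \textbf{schedule} gives each timed cal $u$ a discrete set $X_u\subset(0,\infty)$ that meets every interval $(t,t+T_u]$ with $t\ge0$. Cal $v$ is then refreshed at the times $Y_v=\bigcup_{u\in D_v}X_u$. The cost of the schedule is
\begin{equation}
\limsup_{t\to\infty}\frac1t\sum_v c_v\,|Y_v\cap(0,t]|,
\end{equation}
and $\OPT$ is the infimum over schedules. A forced refresh of a timed cal $v$ also resets its timer. This is covered by the definition, because every pool containing $v$ contains $D_v$, so such times can be added to $X_v$ for free.

An adaptive policy cannot guarantee less than $\OPT$. If every check reports out of spec, its actions form a schedule. Conversely, a policy that follows a schedule never pays more than that schedule's cost.

Any family of pools comes from a DAG with two layers: timed roots of cost zero, and one untimed cal per pool. We therefore specify instances by their pools. We write
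\begin{equation}
C=\sum_vc_v,\qquad L=\sum_v\frac{c_v}{\tau_v}\le\OPT .
\end{equation}

\subsection{Patterns}

Suppose that the timeouts are integers, as we can arrange by changing units. Fix an integer $H\ge1$. A \textbf{pattern} is a subset of $\{1,\dots,H\}$ that contains $H$, repeated with period $H$. Its \textbf{gaps} are the intervals between consecutive points. It is \textbf{admissible} for $u$ if no gap is longer than $T_u$. Let $\OPT_H$ be the least cost of a schedule made of admissible patterns.

\begin{lemma}\label{lem:period}
$\OPT\le\OPT_H\le\OPT+C/H$.
\end{lemma}
\begin{proof}
Take any schedule and round every time up to an integer. This respects integer timeouts and does not raise the cost. Among the blocks $(kH,(k+1)H]$, choose one of least cost. Add its right endpoint to every $X_u$ and repeat the block forever. The resulting patterns are admissible, and the added point costs at most $C$ per period.
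\end{proof}

\subsection{Limits of the existing approaches}

Suppose that \texttt{maintain} is invoked whenever a timeout expires. Take one pool of cost one with $k$ members, whose timeouts are distinct primes in $[P,2P]$, where $P\ge2k$. Each member is refreshed at the multiples of its prime. By inclusion and exclusion, the cost is at least $k/(2P)-k^2/(2P^2)\ge k/(4P)$. Refreshing all members together costs $1/P$. Waiting for timeouts thus loses a factor $k/4$.

Shifted powers of two cost at most $L/\ln2$, as we recall in Eq.~\eqref{eq:one}. This cannot be improved in terms of $L$, for the reason behind a theorem of de Bruijn and Erd\H{o}s~\cite{debruijn}. Consider a chain of unit-cost cals, in which cal $k$ has timeout $k$ and depends on cal $k+1$. Here $L\le1+\ln n$. In a schedule of patterns, let $d_k$ be the density of $Y_k$, so $d_1=1$. Let $e_k$ be the sum of $g\log_2g$ over the gap lengths $g$ of $Y_k$, per unit time. Then $e_1=0$, and $e_n\ge\log_2(1/d_n)$ by convexity. Splitting a gap of length at most $k$ lowers the sum by at most $k$. Hence
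\[
\log_2\frac1{d_n}\le\sum_{k=2}^nk(d_{k-1}-d_k)\le1+\sum_{k=1}^nd_k-nd_n .
\]
Since $x\ge\log_2x$ for $x=nd_n$, the cost $\sum_k d_k$ is at least $\log_2n-1$. So $\OPT/L$ approaches $1/\ln2$.

\section{Scheduling the Graph}

We want schedulers with three properties: a better guarantee on every graph, the best guarantee that polynomial time allows, and near optimality on graphs shaped like hardware. The following theorems provide these in turn. All the algorithms are deterministic.

\begin{theorem}\label{thm:cut}
On every calibration DAG, at most $2n$ minimum cut computations of polynomial size yield a schedule of cost at most $\frac{19}{20\ln2}\OPT<1.371\,\OPT$.
\end{theorem}

\begin{theorem}\label{thm:threshold}
The constant $\rho^*$ of Eq.~\eqref{eq:rho} satisfies $1<\rho^*\le\frac{19}{20\ln2}$, and has the following properties.
\begin{enumerate}
\item For every fixed $\epsilon>0$, a schedule of cost at most $(\rho^*+\epsilon)\OPT$ can be found in polynomial time.
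\item For every $\rho<\rho^*$, it is Unique-Games-hard to approximate $\OPT$ within a factor $\rho$, even with two layers and bounded integer timeouts.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:local}
On graphs of bounded treewidth, and on chip-local graphs (Section~\ref{sec:chips}), a schedule of cost at most $(1+\epsilon)\OPT$ can be found in time $f(\epsilon)$ times a fixed polynomial in the input size, for some function $f$.
\end{theorem}

A proof of the Unique Games Conjecture~\cite{khot} was released in 2026~\cite{ugt}. With it, the hardness in Theorem~\ref{thm:threshold} is NP-hardness. None of our other statements uses that result.

\subsection{Two clocks}\label{sec:clocks}

Fix $\theta>0$. Clock A offers the periods $2^k\theta$ and clock B offers the periods $3\cdot2^k\theta$, for $k\in\mathbb Z$. Together they form the \textbf{ladder}
\[
\theta\cdot\{\dots,2,3,4,6,8,12,\dots\},
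\]
which alternates between the clocks and doubles every two steps. Let $a(x)$, $b(x)$ and $q(x)$ be the largest period not exceeding $x$ on clock A, on clock B and on the ladder.

Choose a set $B$ of timed cals. Refresh $u$ at the multiples of $b(T_u)$ if $u\in B$, and at the multiples of $a(T_u)$ otherwise. Call the cost $F(\theta,B)$. Interleaved doubling sequences have been used for pinwheel scheduling~\cite{chan} and joint replenishment~\cite{segev}. What we add is that the best $B$ can be found exactly on any DAG, and compared with the true optimum.

\begin{lemma}\label{lem:cut}
$F(\theta,B)$ can be minimized over $\theta$ and $B$ with at most $2n$ minimum cuts.
\end{lemma}
\begin{proof}
Fix $\theta$ and a pool $D_v$, and put $a=a(\tau_v)$, $b=b(\tau_v)$. Every period available to a member is a multiple of $a$ or of $b$, according to its clock. At a common multiple of $a$ and $b$, the member with timeout $\tau_v$ is refreshed on either clock. At a multiple of $a$ but not of $b$, only members on clock A can be refreshed, and vice versa.

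Let $a_1<\dots<a_k$ be the distinct values of $a(T_u)$ in the pool, and let $Q_i=\{u\in D_v:a(T_u)\le a_i\}$. Let $\alpha_i\ge0$ be the density of times that are multiples of $a_i$, but not of $b$ or (if $i<k$) of $a_{i+1}$. It is computed from the expressions $1/a_i-1/\lcm(a_i,b)$ by taking successive differences. Define $Q_i'$ and $\alpha_i'$ in the same way with the clocks exchanged. The density of $Y_v$ is then
\begin{equation}\label{eq:rate}
\frac1{\lcm(a,b)}+\sum_i\alpha_i[Q_i\not\subseteq B]+\sum_i\alpha'_i[Q'_i\cap B\ne\emptyset],
\end{equation}
where brackets denote indicators.

Such terms have a standard cut representation~\cite{rhys}, in which $B$ is the set of timed cals on the source side. For a term $w[Q\not\subseteq B]$, add a node with an arc of capacity $w$ from the source and infinite arcs to $Q$. For a term $w[Q\cap B\neq\emptyset]$, add a node with infinite arcs from $Q$ and an arc of capacity $w$ to the sink. One minimum cut gives the best $B$.

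Finally, given $(\theta,B)$, stretch time until the period used by some $u$ equals $T_u$. This does not raise the cost. Each period stays in $(T_u/2,T_u]$, so the schedule has the same form with a new $\theta$. Doubling $\theta$ changes neither clock. It therefore suffices to try $\theta=T_u$ and $\theta=T_u/3$ for each $u$.
\end{proof}

For the analysis, let $\log_2\theta$ be uniform on $[0,1)$. For fixed $x$, the variable $z=2x/a(x)$ has density $1/(z\ln2)$ on $[2,4)$. Thus $\E[1/a(x)]=1/(x\ln2)$, and a single clock gives the known bound
\begin{equation}\label{eq:one}
\E\,F(\theta,\emptyset)=L/\ln2 .
\end{equation}

\subsection{What must the pools agree on?}

We obtain a stronger lower bound by letting each pool coordinate its members privately. Different pools must agree only on how often each member uses each pattern.

For distributions on patterns, write $\mu\sqsubseteq\nu$ if there is a coupling of $S\sim\mu$ and $S'\sim\nu$ with $S\subseteq S'$ always. Let $\LP_H$ be the minimum of
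\begin{equation}\label{eq:lp}
\sum_vc_v\,\E_{S\sim\nu_v}\frac{|S|}{H}
\quad\text{subject to }\mu_u\sqsubseteq\nu_v\text{ for }u\in D_v,
\end{equation}
where each $\mu_u$ is supported on patterns admissible for $u$. With the couplings as variables, this is a linear program, of polynomial size for fixed $H$. Point masses show that $\LP_H\le\OPT_H$. We define
\begin{equation}\label{eq:rho}
\rho^*=\sup\frac{\OPT}{\LP_H},
\end{equation}
over all $H$ and all instances with integer timeouts and $C>0$.

\subsection{Saving time}

The idea behind Theorem~\ref{thm:cut} is a dichotomy. If the optimum is well above $L$, Eq.~\eqref{eq:one} is already good enough. If it is close to $L$, most gaps of a typical pool are nearly as long as its timeout. A member's gap then nearly equals the pool's gap or is roughly twice as long or more, and this keeps the two clocks from colliding often.

\begin{lemma}\label{lem:round}
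If Eq.~\eqref{eq:lp} has a solution of value $\Lambda$, then
\begin{equation}\label{eq:two}
\E\min_BF(\theta,B)\le\frac1{\ln2}\Big(\frac{19}{12}\Lambda-\frac23L\Big).
\end{equation}
\end{lemma}
\begin{proof}
\textit{Votes.} Fix $\theta$. The two periods available to $u$ are $q(T_u)$ and its predecessor on the ladder. Draw $S_u\sim\mu_u$ and an independent uniform time $t\in(0,H)$. Let $g_u\le T_u$ be the length of the gap of $S_u$ containing $t$. Cal $u$ \textit{votes} for the predecessor if that equals $q(g_u)$, and for $q(T_u)$ otherwise. In every case the vote is at least $q(g_u)$, and it is never the successor of $q(g_u)$.

Let $x_u$ be the probability that $u$ votes for a period on clock B. Draw one uniform $\xi\in(0,1)$ and set $B=\{u:x_u>\xi\}$. The indicators in Eq.~\eqref{eq:rate} then have means $\max_{u\in Q_i}(1-x_u)$ and $\max_{u\in Q'_i}x_u$. No joint law with marginals $x_u$ gives smaller means. We may therefore bound each pool using any convenient joint law of its members' votes. For pool $v$, we draw $S\sim\nu_v$, then $S_u\subseteq S$ for each member from its coupling, and then one common time $t$.

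\textit{One gap.} Take $\tau_v$ as the unit of time, so that all gaps of $S$ have length at most one. Condition on the patterns and on $t$, and let $\theta$ be random. Let $g$ be the length of the gap of $S$ containing $t$. Let $h$ be the length of the shorter of the two adjacent gaps, taken cyclically. A gap of $S_u$ is a union of consecutive gaps of $S$, so
\[
g_u=g\quad\text{or}\quad g_u\ge g+h .
\]
In particular, all votes are at least $q(g)$. Consider two events.
\begin{description}
\item[Clash] $g+h<2q(g)$. Without a clash, no member votes for the successor of $q(g)$. Indeed, a member with $g_u=g$ never does, and any other member votes for at least $2q(g)$.
\item[Slack] $2q(g)\le1$. With slack, no member votes for $q(g)$, since every $q(T_u)$ is at least two steps above it.
\end{description}

Rescale time so that the ladder reads $\dots,2,3,4,6,8,\dots$ and $g$ becomes $z=2g/a(g)\in[2,4)$. Table~\ref{tab:rates} bounds the rescaled density of the pool's refresh times by
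\[
\begin{cases}
\frac12+\frac16[\text{clash}]-\frac16[\text{slack}],&2\le z<3,\\[2pt]
\frac5{12}+\frac1{12}[\text{clash}],&3\le z<4.
\end{cases}
\]

\begin{table}[t]
\caption{\textbf{Refresh times of a pool.} Each entry gives a set containing all multiples of all possible votes, and its density.}
\label{tab:rates}
\begin{ruledtabular}
\begin{tabular}{lcc}
&no clash&clash\\ \hline
$z<3$, no slack&$2\mathbb Z$: $1/2$&$2\mathbb Z\cup3\mathbb Z$: $2/3$\\
$z<3$, slack&$4\mathbb Z\cup6\mathbb Z$: $1/3$&$3\mathbb Z\cup4\mathbb Z$: $1/2$\\
$z\ge3$&$3\mathbb Z\cup8\mathbb Z$: $5/12$&$3\mathbb Z\cup4\mathbb Z$: $1/2$
\end{tabular}
\end{ruledtabular}
\end{table}

Put $\kappa=(g-h)/(g+h)$. On $[2,3)$, a clash means $z<2+2\kappa$ and slack means $z\ge4g$. On $[3,4)$, a clash means $z<3+3\kappa$. Undoing the rescaling multiplies densities by $z/g$, and $z$ has density $1/(z\ln2)$. So the expected density of refreshes is at most
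\begin{equation}\label{eq:gap}
\frac1{g\ln2}\Big(\frac{11}{12}+\Delta(g,h)-\Gamma(g)\Big),
\end{equation}
where
\[
\Delta(g,h)=\frac{\langle2\kappa\rangle}6+\frac{\langle3\kappa\rangle}{12},\qquad
\Gamma(g)=\frac{\langle3-4g\rangle}6,
\]
and $\langle y\rangle$ is $y$ clipped to $[0,1]$.

\textit{Charging a clash to the neighboring gap.} We claim that for $g,h\in(0,1]$,
\begin{equation}\label{eq:charge}
\Delta(g,h)\le\frac{1-h}3+\frac{\Gamma(h)}2 .
\end{equation}
Since $\kappa\le(1-h)/(1+h)$, the left side is at most $\frac{7(1-h)}{12(1+h)}$. It is also at most $1/4$. There are three cases.
\begin{enumerate}
\item For $h\ge3/4$, the first bound is at most $(1-h)/3$.
\item For $1/2\le h\le3/4$, the right side is $(7-8h)/12$. The inequality $7(1-h)\le(7-8h)(1+h)$ reduces to $h\le3/4$.
\item For $h\le1/2$, the right side is at least $1/6+1/12=1/4$.
\end{enumerate}

Each gap serves as the adjacent gap at most twice. Summing Eq.~\eqref{eq:charge} over the gaps of one period gives
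\[
\sum(\Delta-\Gamma)\le\frac23\sum(1-g)=\frac23\Big(|S|-\frac H{\tau_v}\Big).
\]
The time $t$ falls in a given gap with probability $g\tau_v/H$. Averaging Eq.~\eqref{eq:gap} over $t$ and restoring the units, the pool's expected density is at most
\[
\frac1{\ln2}\Big(\frac{19}{12}\frac{|S|}H-\frac2{3\tau_v}\Big).
\]
Average over $S$, multiply by $c_v$, and sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
The schedule of Lemma~\ref{lem:cut} costs no more than the right side of either Eq.~\eqref{eq:one} or Eq.~\eqref{eq:two}. Take $2/5$ of the first and $3/5$ of the second. The terms in $L$ cancel, so the cost is at most $\frac{19}{20\ln2}\LP_H$ for every $H$. Now use $\LP_H\le\OPT+C/H$ and let $H\to\infty$.
\end{proof}

The same inequality shows that $\rho^*\le19/(20\ln2)$. Note that the algorithm never solves the linear program.

\subsection{Separating timescales}\label{sec:bands}

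To reach $\rho^*$ we must solve Eq.~\eqref{eq:lp}, so we need $H$ to be constant. Timeouts, however, can span many orders of magnitude. We separate them by a shifting argument in the style of Ref.~\cite{baker}.

Fix a power of two $m\ge2$, and put $K=m^2$ and $H=m^22^K$. For an offset $o\in\{0,\dots,K-1\}$, let $t_j=2^{o+jK}$ and $\delta_j=t_j/m$. \textbf{Band} $j$ consists of the cals with $T_u\in[t_j,t_{j+1})$. The instance $I_j$ has these as its timed cals, with timeouts rounded down to multiples of $\delta_j$. Its pools are those with $\tau_v\in[t_j,t_{j+1})$, restricted to band $j$, with unchanged costs.

In units of $\delta_j$, the timeouts of $I_j$ are integers below $m2^K$. Writing $C_j$ for its total cost, we have in these units
\begin{equation}\label{eq:small}
C_j/H\le\OPT(I_j)/m .
\end{equation}

\begin{lemma}\label{lem:bands}
Suppose that for every offset and band we have a schedule of $I_j$ on the grid $\delta_j\mathbb Z$, of cost at most $\alpha\OPT(I_j)$. Then for some offset these schedules together cost at most $\big(\frac{\alpha}{1-1/m}+\frac2m\big)\OPT$.
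\end{lemma}
\begin{proof}
Take a nearly optimal periodic schedule and multiply all its times by $1-1/m$. It then meets the rounded timeouts, because $\delta_j\le T_u/m$ in band $j$. Each pool belongs to exactly one $I_j$. Hence, in the original units, $\sum_j\OPT(I_j)\le\OPT/(1-1/m)$.

A pool of $I_j$ has no members in earlier bands. Its members in later bands are all refreshed on the single grid $\delta_{j+1}\mathbb Z$. However many they are, they add at most $c_vm/t_{j+1}$ to its cost. As $o$ varies, $t_{j+1}$ runs through the $K$ smallest powers of two above $\tau_v$, whose reciprocals sum to less than $2/\tau_v$. The total added cost thus averages at most $2mL/K\le2\OPT/m$.
\end{proof}

There are at most $n$ nonempty bands, and we can try every offset. We bound the cost of each combination as in the proof and keep the one with the least bound.

\subsection{Reaching the threshold}

We now prove the first part of Theorem~\ref{thm:threshold}. The rounding identifies cals that the linear program treats alike, following Raghavendra and Steurer~\cite{rs}. Work within one instance $I_j$, in units of $\delta_j$, and drop the index $j$.

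Solve Eq.~\eqref{eq:lp}. With $N=H2^H$, let
\[
\tilde\mu_u(S)=\frac{\lceil N\mu_u(S)\rceil}{\sum_{S'}\lceil N\mu_u(S')\rceil}.
\]
This distribution has the same support as $\mu_u$. The denominator is at most $N+2^H$, so $\tilde\mu_u\ge(1-1/H)\mu_u$ pointwise. Let $\tilde\nu_v$ draw from $\nu_v$ with probability $1-1/H$, and otherwise take the full pattern $\{1,\dots,H\}$. The full pattern contains every pattern, so $\tilde\mu_u\sqsubseteq\tilde\nu_v$ for $u\in D_v$. The objective rises by at most $C/H$.

Call $(T_u,\tilde\mu_u)$ the \textbf{type} of $u$. The number of types is bounded in terms of $m$. Form an instance $I'$ with one timed cal per type, replacing each pool by the set of types it contains. The distributions $\tilde\mu$ and $\tilde\nu$ are feasible for $I'$, so $\LP_H(I')\le\OPT+2C/H$. By Lemma~\ref{lem:period} and the definition of $\rho^*$,
\[
\OPT_H(I')\le\rho^*\LP_H(I')+\frac CH\le\rho^*\OPT+\frac{4C}H,
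\]
where we used $\rho^*<3/2$.

Exhaustive search finds optimal patterns for $I'$ in polynomial time. Giving each cal the pattern of its type yields a schedule of the same cost. By Eq.~\eqref{eq:small}, Lemma~\ref{lem:bands} applies with $\alpha=\rho^*+4/m$. Taking $m$ large completes the proof.

\subsection{Note on hardness}

It remains to show that $\rho^*>1$ and that $\rho^*$ cannot be beaten.

\subsubsection{The gap exceeds one}

Take timed cals $r_1,r_2,r_3$ with the pairwise coprime timeouts $(p_1,p_2,p_3)=(99,100,101)$, and timed cals $u_1,u_2,u_3$ with timeout $101$. Let $\{i,j,k\}=\{1,2,3\}$. There are three tiers, each with three pools:
\begin{enumerate}
\item the pools $\{r_i\}$, of cost $M^2$;
\item the pools $\{r_i,r_j,u_k\}$, of cost $M$;
\item the pools $\{u_i,u_j\}$, of cost $1$.
\end{enumerate}

An integer schedule is a walk in a finite graph whose states record the time since each refresh. So $\OPT$ is the least mean cost of a simple cycle. There are finitely many such cycles, and every closed walk decomposes into them. For large $M$, an optimal cycle therefore minimizes the three tiers lexicographically among periodic integer schedules.

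Minimizing the first tier makes $X_{r_i}$ a progression of difference $p_i$. By coprimality, the density of $X_{r_i}\cup X_{r_j}$ does not depend on the phases. Minimizing the second tier then forces $X_{u_k}\subseteq X_{r_i}\cup X_{r_j}$. A time common to all three $X_{u_k}$ must lie in two of the $X_{r_i}$, so such times have density at most $\sum_{i<j}1/(p_ip_j)$.

In the third tier, a time costs 2 if one $u_k$ is refreshed, and 3 if several are. Every window of length $101$ refreshes all three. It thus costs at least 3, and at least 5 unless it contains a common time. The third tier costs at least
\[
\frac5{101}-2\sum_{i<j}\frac1{p_ip_j}>0.048 .
\]

In the linear program with $H=p_1p_2p_3$, give $r_i$ the multiples of $p_i$. Give $u_k$ the multiples of $p_i$ or of $p_j$, with equal probability. The first two tiers cost the same as before. The pool $\{u_i,u_j\}$ can couple its members so that, with probability $1/2$, both use $p_k$. The third tier then costs at most $\frac32\sum_i1/p_i<0.046$. Hence $\LP_H<\OPT$, and $\rho^*>1$.

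\subsubsection{Two published tools}

The reduction follows the method of Refs.~\cite{mnrs,kmtv} for turning gaps of linear programs into hardness.

A unique game consists of a bipartite graph on $W\cup Z$ and a permutation $\pi_{wz}$ of $\{1,\dots,R\}$ for each edge. A labeling $\sigma$ satisfies $wz$ if $\sigma(z)=\pi_{wz}(\sigma(w))$. Khot and Regev~\cite{kr} showed that the Unique Games Conjecture implies the following. For all $\eta,\gamma>0$ there is an $R$ such that, for games in which all vertices of $W$ have equal degree, it is NP-hard to distinguish two cases:
\begin{description}
\item[Yes] Some labeling satisfies every edge at a fraction at least $1-\eta$ of $W$.
\item[No] No labeling satisfies more than a fraction $\gamma$ of the edges.
\end{description}

The second tool is a consequence of a theorem of Mossel. A joint law of two variables is \textit{connected} if its support is a connected bipartite graph.

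\begin{lemma}\label{lem:lists}
Fix $\beta>0$ and finitely many connected joint laws on finite sets. To each Boolean function on a power of one of their marginals, one can assign a list of coordinates, of size bounded independently of the power $R$, as follows. If the pairs $(x_i,y_i)$ are drawn independently from one of the laws, $\E f\ge\beta$, $\E g\ge\beta$ and $\E f(x)g(y)=0$, then the lists of $f$ and $g$ intersect. Permuting coordinates permutes the lists accordingly.
\end{lemma}
\begin{proof}
By connectedness, the maximal correlations of the laws are at most some $\lambda\in(0,1)$. Write $\Inf_i f$ for the expected variance of $f$ in coordinate $i$. Theorem~1.14 and Proposition~1.15 of Ref.~\cite{mossel} give, for each $\epsilon>0$, a $\tau>0$ such that functions with values in $[0,1]$ satisfy
\[
\max_i\min(\Inf_if,\Inf_ig)\le\tau\ \Rightarrow\ \E fg\ge\Psi(\E f,\E g)-\epsilon .
\]
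Here $\Psi(s,s')$ is the probability that, of two $\lambda$-correlated standard Gaussians, the first lies in its lower tail of mass $s$ and the second in its upper tail of mass $s'$. Take $\epsilon=\Psi(\beta,\beta)/3>0$.

Let $\mathcal N$ average a function over resampling each coordinate independently with probability $\zeta$. It multiplies an Efron--Stein component of degree $k$ by $(1-\zeta)^k$. Components of $f$ and $g$ on different sets of coordinates are uncorrelated, and those on the same $k$-set have correlation at most $\lambda^k$ in absolute value (Ref.~\cite{mossel}, Section~2). Thus
\[
|\E fg-\E(\mathcal Nf)(\mathcal Ng)|\le\sup_k\lambda^k\big(1-(1-\zeta)^{2k}\big)\le\epsilon
\]
for small $\zeta$. Also $\sum_i\Inf_i\mathcal Nf\le\sup_kk(1-\zeta)^{2k}\le1/\zeta$.

List the coordinates with $\Inf_i\mathcal Nf>\tau$. There are at most $1/(\zeta\tau)$ of them. If the two lists were disjoint, the theorem applied to $\mathcal Nf$ and $\mathcal Ng$ would give $\E fg\ge\epsilon>0$.
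\end{proof}

\subsubsection{The reduction}

Given $\rho<\rho^*$, fix an instance $I$ and an $H$ with $\OPT(I)>\rho\LP_H(I)$. Fix a rational optimal solution of Eq.~\eqref{eq:lp} and a small rational $\eta>0$. In each coupling, replace the pool's pattern by the full pattern with probability $\eta$, independently. Every coupling is now connected, and the value is at most $\LP_H(I)+\eta C$. From here on, $\nu_v$ denotes the modified distribution.

From a unique game, build an instance $J$ as follows.
\begin{enumerate}
\item For each timed cal $u$ of $I$, each $z\in Z$ and each $x\in(\operatorname{supp}\mu_u)^R$, create a timed cal $(u,z,x)$ with timeout $T_u$.
\item For each pool $v$ of $I$, each $w\in W$ and each $y\in(\operatorname{supp}\nu_v)^R$, create a pool $(v,w,y)$ of cost $c_v\nu_v^{\otimes R}(y)/|W|$.
\item Put $(u,z,x)$ in the pool $(v,w,y)$ if $u\in D_v$, $wz$ is an edge, and $x_{\pi_{wz}(i)}\subseteq y_i$ for all $i$.
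\end{enumerate}
The instance has polynomial size and total cost $C$.

In the Yes case, give $(u,z,x)$ the pattern $x_{\sigma(z)}$. If every edge at $w$ is satisfied, all refreshes of the pool $(v,w,y)$ lie in $y_{\sigma(w)}$. Every other pool has density at most one. So
\begin{equation}\label{eq:yes}
\OPT(J)\le\LP_H(I)+2\eta C .
\end{equation}

In the No case, let $H'=\lceil1/\eta\rceil$. By Lemma~\ref{lem:period}, $J$ has a schedule of patterns of period $H'$ that costs at most $\OPT(J)+\eta C$. Let $\Phi_{u,z}(x)$ be the pattern of $(u,z,x)$, and let $\Phi_{v,w}(y)$ be the union of the patterns in the pool $(v,w,y)$. Call a value of one of these functions \textit{common} if its probability, under $\mu_u^{\otimes R}$ or $\nu_v^{\otimes R}$, is at least $\beta=\eta2^{-H'}$. The other values have total probability at most $\eta$.

Call an edge $wz$ \textit{consistent} if, whenever $u\in D_v$, every common value of $\Phi_{u,z}$ is contained in every common value of $\Phi_{v,w}$. Suppose that this fails for values $S\not\subseteq S'$. Draw the pairs $(x_{\pi_{wz}(i)},y_i)$ independently from the coupling of $\mu_u$ and $\nu_v$. Then $(u,z,x)$ always lies in the pool $(v,w,y)$. So the events $\Phi_{u,z}(x)=S$ and $\Phi_{v,w}(y)=S'$ never occur together. By Lemma~\ref{lem:lists}, some $i$ is listed for the indicator of the second event while $\pi_{wz}(i)$ is listed for that of the first.

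At each vertex of the game, take the union of the lists of all its common values. Its size is at most a constant $M'$ that does not depend on $\gamma$ or $R$. Label each vertex uniformly from this union, or arbitrarily if it is empty. Every inconsistent edge is satisfied with probability at least $1/M'^2$. Choosing $\gamma\le\eta/M'^2$, at most a fraction $\eta$ of the edges are inconsistent. Hence at least a fraction $1-\eta$ of the vertices $w$ have a consistent edge $wz$.

For such an edge, pick a common value of $\Phi_{u,z}$ for every $u$. These patterns form a schedule of $I$, which costs at least $\OPT(I)$. Every common value of $\Phi_{v,w}$ contains the refresh times of $v$ in this schedule. The pools at $w$ therefore cost at least $(1-\eta)\OPT(I)/|W|$, and
\begin{equation}\label{eq:no}
\OPT(J)\ge(1-\eta)^2\OPT(I)-\eta C .
\end{equation}
For small $\eta$, the bound in Eq.~\eqref{eq:no} exceeds $\rho$ times the bound in Eq.~\eqref{eq:yes}. This completes the proof of Theorem~\ref{thm:threshold}.

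\subsection{Multi-qubit processors}\label{sec:chips}

The hard instances have pools that overlap in ways a chip need not allow. Fix integers $d,s\ge1$. We call a graph \textbf{chip-local} if it has at most $s$ \textit{global} cals and the others are given positions in $\mathbb Z^2$, subject to two conditions:
\begin{enumerate}
\item Each site holds at most $s$ cals.
\item For each placed cal $v$, the placed members of $D_v$ lie within $\ell_\infty$ distance $d$ of $v$.
\end{enumerate}
Global cals may belong to any pool, and their own pools are unrestricted. This describes, for example, a grid of qubits with a bounded stack of one- and two-qubit cals, a few shared instruments, and a common interruption cost. Such a graph can have unbounded treewidth.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemmas~\ref{lem:period} and~\ref{lem:bands} and Eq.~\eqref{eq:small}, it suffices to find patterns for each $I_j$ that cost at most $\OPT_H(I_j)+C_j/H$.

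Suppose first that the undirected graph underlying the DAG has bounded treewidth. Assign to every node $v$ a set $Y_v\subseteq\{1,\dots,H\}$. Require $Y_u\subseteq Y_v$ whenever $v$ depends directly on $u$, and require $Y_u$ to be an admissible pattern for each $u$ in band $j$. Charge $c_v|Y_v|/H$ for each pool of $I_j$. The optimum is $\OPT_H(I_j)$, since the smallest choice of $Y_v$ is the union of the patterns of its members in band $j$. There are $2^H$ values per node and all constraints lie on nodes or edges. Dynamic programming on a tree decomposition~\cite{bodlaender} finds the optimum.

For a chip-local graph, tile $\mathbb Z^2$ by squares of side $4dH$. Set aside the pool of each placed cal whose neighborhood of radius $d$ leaves its tile. Over the translates of the tiling, a given pool is set aside with frequency at most $1/H$. Choose a translate for which these pools have total cost at most $C_j/H$. Their densities are at most one under any patterns, so this is all they can add.

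Now enumerate a pattern for each global timed cal. Also enumerate a pattern for each global pool, charge the pool for it, and require it to contain the patterns of the pool's members. The number of choices depends only on $H$ and $s$. For each choice the tiles are independent and have boundedly many cals, so exhaustive search solves them.
\end{proof}

\subsection{Extensibility to other systems}

Nothing above is specific to qubits. Theorem~\ref{thm:local} gives an approximation scheme for the long-run average cost of modular maintenance on dependency trees~\cite{levi}.

It also answers the question of Ref.~\cite{bosman} on minimizing the average tour length in a tree, where each client must be visited within a fixed number of days. Make each client a timed cal of cost zero. Make each edge an untimed cal that costs twice its length and depends on the client and edges immediately below it. This graph is a forest, and the cost of a refresh is the length of the tour. Rounding times up to whole days, as in Lemma~\ref{lem:period}, does not raise the cost. The ratio thus improves to $1+\epsilon$.

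\section{Outlook}

We have treated the upkeep of a calibration graph as a scheduling problem with a worst-case objective. Two clocks and minimum cuts improve the best known ratio from $1.443$ to $1.371$ on every graph. The limit of polynomial-time scheduling is the gap $\rho^*$ of Eq.~\eqref{eq:lp}, and on tree-like or chip-local graphs the loss can be made arbitrarily small.

Several things remain open. We have characterized $\rho^*$ but not evaluated it, and know only that it lies in $(1,1.371)$. The constants in the running times of Theorems~\ref{thm:threshold} and~\ref{thm:local} are far too large for practice, so the two-clock algorithm is the one to implement; we have not tested it on hardware. Our analysis uses the pool structure and does not cover every submodular cost considered in Ref.~\cite{levi}. Finally, when most checks pass, a policy that uses a statistical model of drift may spend less than the worst-case optimum studied here.

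\end{document}
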